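\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\oX}{{\overline X}}

\title[Symmetric differentials on ball quotients]{The maximum principle and
twisted symmetric differentials on ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of M\"uller-Stach, Ye and Zuo that
$$
H^0(\oX, S^n \Omega^1_{\oX}(\log D) \otimes \sO_{\oX}(-D)
\otimes (K_{\oX}+D)^{-m/3})=0
$$
whenever $m \ge n \ge 1$ and $(\oX,D)$ is the toroidal compactification of an
arithmetic ball quotient surface. The tools are the maximum principle and
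Parseval's identity on a disc. The argument needs no condition at the boundary
and no arithmeticity, and it works in every dimension at least two.
\end{abstract}

\maketitle

\section*{Introduction}

On a compact ball quotient surface with $K_X=L^{3}$, the bundles
$S^n\Omega^1_X \otimes L^{-m}$ with $m \ge n \ge 1$ have no non--zero sections.
This is due to Miyaoka, see the introduction of \cite{myz}. The main vanishing
theorem of M\"uller-Stach, Ye and Zuo extends it to surfaces with cusps.

To state it, let $\Gamma \subset SU(2,1)$ be a torsion--free arithmetic
lattice, let $\oX=X \cup D$ be the smooth toroidal compactification of
$X=\Gamma\backslash\B_2$, and let $L$ be a line bundle on $\oX$ with
$L^3=\sO_{\oX}(K_{\oX}+D)$.

\begin{theorem}[{\cite[Theorem 0.3]{myz}}]\label{main}
For all $m \ge n \ge 1$,
$$
H^0(\oX, S^n \Omega^1_{\oX}(\log D) \otimes \sO_{\oX}(-D) \otimes L^{-m})=0.
$$
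\end{theorem}

The proof in \cite[\S 1.10]{myz} places these groups, for
$(n,m)=(a+b+1,a+2b)$ with $a,b>0$, inside the first $L^2$--Higgs cohomology of
a local system of regular highest weight. It then uses the comparison with
intersection cohomology \cite{jyz} and the vanishing theorem of Raghunathan,
Li--Schwermer \cite{ls} and Saper \cite{saper}.

The work closest to ours is that of Bergstr\"om and van der Geer
\cite[Proposition 2.3]{bg}. They treat the range $m>n$ for a Picard modular
group over the Eisenstein integers, and note that their method extends to
other Picard modular groups. Along each member of a dense family of modular
curves, one component of a section is an elliptic modular form of weight
$n-m<0$, and so it vanishes. Their statement leaves out the case $m=n$. This is
the strongest case of Theorem~\ref{main}: the others follow from it on
multiplying a power of a section by a section of a power of the big line bundle
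$L$.

\medskip
Here we prove the following statement, from which Theorem~\ref{main} follows by
restricting sections from $\oX$ to $X$.

\begin{theorem}\label{open}
Let $\Gamma \subset SU(2,1)$ be a torsion--free lattice, and let $L$ be a
holomorphic line bundle on $X=\Gamma\backslash\B_2$ with $L^3 \cong K_X$. If
$m \ge n \ge 1$, then every holomorphic section of
$S^n\Omega^1_X \otimes L^{-m}$ over $X$ is zero.
\end{theorem}

Like Bergstr\"om and van der Geer, we restrict one component of a section to
complex geodesics. However, we use all complex geodesics of the ball, and regard
them simply as discs. Everything then follows from one inequality,
\eqref{key} below. With the maximum principle it shows that the section is
bounded, and with Parseval's identity it shows that a derivative of the section
vanishes. No cohomology, modular curves or expansions at the cusps are needed.
About $X$ we use only that it has finite volume and becomes compact when
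disjoint horoballs are removed.

Both steps have classical models. Bounding automorphic forms near a cusp by
means of holomorphic discs is the idea of pseudoconcavity of Andreotti and
Grauert \cite{ag}. The second step is an integrated form of the fact that a
unitary lowest weight representation of $SU(1,1)$ of weight $\le 0$ is trivial.
For square integrable sections one could appeal instead to the classification
of unitary highest weight modules \cite{ehw,jak}; compare \cite[Chapter 11]{ma}
for orthogonal groups. Integration over a bundle of tangent directions is also
central to Mok's rigidity theorems \cite{mok}. None of these results is used
below.

Section~\ref{surfaces} contains the proof. In section~\ref{higher} we extend it
to higher dimensions and discuss the sharpness of the bound $m \ge n$.

\section{Symmetric differentials on ball quotient surfaces}\label{surfaces}

Throughout this section $\Gamma$, $X$, $L$, $m$ and $n$ are as in
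Theorem~\ref{open}, and $s$ is a holomorphic section of
$S^n\Omega^1_X \otimes L^{-m}$.

\subsection{The ball and its horoballs} \ \\

Give $V=\C^3$, with basis $e_0,e_1,e_2$, the hermitian form
$$
\langle z,w\rangle=-z_0\overline{w}_0+z_1\overline{w}_1+z_2\overline{w}_2 .
$$
The cone $C=\{z \in V : \langle z,z\rangle<0\}$ is open and connected, and
$\B_2=C/\C^*$. We write $\pi(z)=[z]$ for the projection. Put $G=U(2,1)$ and
$Y=\Gamma\backslash G$. The map $Y \to X$ induced by $g \mapsto [ge_0]$ is
proper. Since $\Gamma$ is a lattice, Haar measure gives a finite measure on
$Y$. It is invariant under right translations and positive on non--empty open
sets.

A \emph{horoball} is an open set of the form
$$
H_p=\{[z] \in \B_2 : |\langle z,p\rangle|^2<-\langle z,z\rangle\},
\qquad p \ne 0,\quad \langle p,p\rangle=0 .
$$
We use the standard description of the ends of $X$, see \cite{gr,eb}:
\begin{quote}
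\emph{There is a $\Gamma$--invariant family of pairwise disjoint horoballs such
that the complement $B^0 \subset \B_2$ of their union is compact modulo
$\Gamma$.}
\end{quote}
The family is empty if $X$ is compact. For arithmetic $\Gamma$, these horoballs
give the neighbourhoods of the cusps from which $\oX$ is constructed. As they
are open and disjoint, their boundaries in $\B_2$ lie in $B^0$.

\subsection{The function attached to a section} \ \\

The tautological line bundle on $\B_2$, with fibre $\C z$ at $[z]$, descends to
a line bundle $L_0$ on $X$, and $L_0^3 \cong K_X$ by the Euler sequence. Thus
$s^3$ is a section of $S^{3n}\Omega^1_X \otimes L_0^{-3m}$, and it is zero only
if $s$ is. Replacing $(s,n,m)$ by $(s^3,3n,3m)$, we may assume that $L=L_0$.

Pull $s$ back to $\B_2$ and define a holomorphic function on $C \times V$ by
$$
F(z,w)=s_{[z]}\bigl((d\pi_z w)^{n} \otimes z^{\otimes m}\bigr).
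$$
Since $d\pi_z$ is surjective, $F=0$ implies $s=0$. For $\gamma \in \Gamma$ and
$\lambda \in \C^*$ we have
\begin{equation}\label{rules}
F(\gamma z,\gamma w)=F(z,w), \quad
F(\lambda z,w)=\lambda^{m-n}F(z,w), \quad
F(z,z)=0 .
\end{equation}
The second rule holds because $d\pi_{\lambda z}=\lambda^{-1}d\pi_z$, and the
third because $d\pi_z z=0$ and $n \ge 1$.

\subsection{The restriction to complex geodesics} \ \\

For $g \in G$ and $|t|<1$ put
$$
f_g(t)=F(ge_0+t\,ge_2,\;ge_1), \qquad
\varphi(g)=f_g(0), \qquad \psi(g)=f_g'(0).
$$
Each $f_g$ is holomorphic on the unit disc, and $\varphi$ and $\psi$ are
continuous functions on $Y$. Define $h_t \in G$ by
$$
h_te_0=\frac{e_0+te_2}{\sqrt{1-|t|^2}}, \qquad h_te_1=e_1, \qquad
h_te_2=\frac{\overline{t}e_0+e_2}{\sqrt{1-|t|^2}} .
$$
The second rule in \eqref{rules} and the assumption $m \ge n$ give
\begin{equation}\label{key}
|f_g(t)|=(1-|t|^2)^{(m-n)/2}\,|\varphi(gh_t)| \;\le\; |\varphi(gh_t)| .
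\end{equation}

\begin{lemma}\label{bounded}
The function $\varphi$ is bounded.
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $|\varphi|$ on the compact part of $Y$ lying over
$\Gamma\backslash B^0$. We show that $|\varphi(g)| \le M$ also holds when
$[ge_0]$ lies in a horoball $H_p$ of our family. Write
$(z,w,v)=(ge_0,ge_1,ge_2)$. By continuity we may assume that
$\langle w,p\rangle \ne 0$, as this holds for a dense set of $g$. The open set
$$
U=\{t \in \C : [z+tv] \in H_p\}
 =\{t \in \C : |\langle z+tv,p\rangle|^2<1-|t|^2\}
$$
contains $0$. Suppose that its closure contained a point $t$ with $|t|=1$. Then
$z+tv$ and $p$ would be orthogonal non--zero isotropic vectors. They would be
proportional, since $V$ has no isotropic plane. This is impossible, because $w$
is orthogonal to $z+tv$ and not to $p$.

Hence $\overline U$ is a compact subset of the open unit disc. For
$t \in \partial U$ the point $[gh_te_0]=[z+tv]$ lies in
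$\partial H_p \subset B^0$, so $|f_g(t)| \le M$ by \eqref{key}. The maximum
principle gives $|\varphi(g)|=|f_g(0)| \le M$.
\end{proof}

\begin{lemma}\label{derivative}
The function $\psi$ is identically zero.
\end{lemma}

\begin{proof}
Let $\sigma$ be the rotation invariant probability measure on the circle
$|t|=1/2$. By Parseval's identity and \eqref{key},
$$
|\varphi(g)|^2+\tfrac14|\psi(g)|^2 \le \int |f_g(t)|^2\,d\sigma(t)
\le \int |\varphi(gh_t)|^2\,d\sigma(t).
$$
Integrate over $Y$ and exchange the two integrals. Right translation by $h_t$
preserves the measure, so
$$
\int_Y|\varphi|^2+\frac14\int_Y|\psi|^2 \le \int_Y|\varphi|^2 .
$$
The right hand side is finite by Lemma~\ref{bounded}. Therefore $\psi=0$.
\end{proof}

\subsection{The vanishing theorem} \ \\

\begin{proof}[Proof of Theorems \ref{open} and \ref{main}]
The function
$$
\Psi(z,w,v)=\frac{d}{dt}\Big|_{t=0}F(z+tv,w)
$$
is holomorphic on the connected set $C \times V \times V$. Hence
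$A \mapsto \Psi(e^Ae_0,e^Ae_1,e^Ae_2)$ is holomorphic near $0$ in
$$
{\rm End}(V)={\mathfrak u}(2,1) \oplus i\,{\mathfrak u}(2,1).
$$
On the real form ${\mathfrak u}(2,1)$ it equals $\psi(e^A)$, which is zero by
Lemma~\ref{derivative}. So its Taylor series at $0$ vanishes. It follows that
$\Psi$ vanishes near $(e_0,e_1,e_2)$, and hence everywhere.

This says that $F(z,w)$ does not depend on $z$. For $w \in C$ we get
$$
F(z,w)=F(w,w)=0
$$
by \eqref{rules}. As $C$ is open in $V$, we have $F=0$, and so $s=0$. This
proves Theorem~\ref{open}.

The vector bundle in Theorem~\ref{main} restricts to
$S^n\Omega^1_X \otimes L^{-m}$ on $X$, and $L^3|_X \cong K_X$. Each of its
sections therefore vanishes on the dense open set $X$, and thus on $\oX$.
\end{proof}

If $m>n$, one can stop after Lemma~\ref{bounded}: by \eqref{key}, $f_g(t)$ tends
to $0$ as $|t| \to 1$, so $\varphi=0$. For $m=n$ boundedness alone is not
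enough, as the following example on the ball itself shows.

\begin{ex}
The function $F(z,w)=w_1-z_1w_0/z_0$ satisfies \eqref{rules} with $m=n=1$ and
$\Gamma=\{1\}$. It is a coordinate of the vector $w'=w-(w_0/z_0)z$, which has
$w'_0=0$. For $(z,w)=(ge_0,ge_1)$ we have
$\langle w',w'\rangle=1-|w_0/z_0|^2$, and so $|\varphi| \le 1$.
\end{ex}

\section{Higher dimensional ball quotients}\label{higher}

\begin{theorem}\label{general}
Let $d \ge 2$, let $\Gamma \subset SU(d,1)$ be a torsion--free lattice, and let
$L$ be a holomorphic line bundle on $X=\Gamma\backslash\B_d$ with
$L^{d+1} \cong K_X$. If $m \ge n \ge 1$, then every holomorphic section of
$S^n\Omega^1_X \otimes L^{-m}$ over $X$ is zero.
\end{theorem}

\begin{proof}
In section~\ref{surfaces} take $V=\C^{d+1}$ with the standard form of signature
$(d,1)$, and $G=U(d,1)$. Use $s^{d+1}$ in place of $s^3$, and let $h_t$ fix the
additional basis vectors $e_3,\dots,e_d$. The description of the ends by
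horoballs holds in every dimension \cite{gr,eb}, the space $V$ still has no
isotropic plane, and ${\mathfrak u}(d,1)$ is a real form of ${\rm End}(V)$. The
three proofs above therefore apply unchanged.
\end{proof}

Neither $d \ge 2$ nor $m \ge n$ can be weakened. On a compact curve one has
$S^n\Omega^1_X \otimes L^{-n}=L^n$, which has sections for $n \ge 2$. For
$d \ge 2$ and suitable $\Gamma$, the bundle $S^n\Omega^1_X \otimes L^{-(n-1)}$
has non--zero sections. This comes from the non--vanishing theorems of Kazhdan
\cite{k} and Borel--Wallach \cite[Chapter VIII]{bw}, see \cite[\S 2]{myz}.

\begin{thebibliography}{99}

\bibitem{ag} A. Andreotti, H. Grauert: Algebraische K\"orper von automorphen
Funktionen, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1961), 39--48.

\bibitem{bg} J. Bergstr\"om, G. van der Geer: Picard modular forms and the
cohomology of local systems on a Picard modular surface, arXiv:2012.07673.

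\bibitem{bw} A. Borel, N. Wallach: Continuous cohomology, discrete subgroups,
and representations of reductive groups, Ann. of Math. Studies 94, Princeton
University Press (1980).

\bibitem{eb} P. Eberlein: Lattices in spaces of nonpositive curvature, Ann. of
Math. 111 (1980), 435--476.

\bibitem{ehw} T. Enright, R. Howe, N. Wallach: A classification of unitary
highest weight modules, in: Representation theory of reductive groups, Progr.
Math. 40, Birkh\"auser (1983), 97--143.

\bibitem{gr} H. Garland, M. S. Raghunathan: Fundamental domains for lattices in
($\mathbb R$-)rank 1 semisimple Lie groups, Ann. of Math. 92 (1970), 279--326.

\bibitem{jak} H. P. Jakobsen: Hermitian symmetric spaces and their unitary
highest weight modules, J. Funct. Anal. 52 (1983), 385--412.

\bibitem{jyz} J. Jost, Y.-H. Yang, K. Zuo: The cohomology of a variation of
polarized Hodge structures over a quasi-compact K\"ahler manifold, J. Algebraic
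Geom. 16 (2007), 401--434.

\bibitem{k} D. Kazhdan: Some applications of the Weil representation,
J. Analyse Math. 32 (1977), 235--248.

\bibitem{ls} J.-S. Li, J. Schwermer: On the Eisenstein cohomology of arithmetic
groups, Duke Math. J. 123 (2004), 141--169.

\bibitem{ma} S. Ma: Vector-valued orthogonal modular forms, arXiv:2209.10135.

\bibitem{mok} N. Mok: Metric rigidity theorems on Hermitian locally symmetric
manifolds, World Scientific (1989).

\bibitem{myz} S. M\"uller-Stach, X. Ye, K. Zuo: Mixed Hodge complexes and
$L^2$--cohomology for local systems on ball quotients, Doc. Math. 17 (2012),
517--543. Numbering as in arXiv:0707.3084.

\bibitem{saper} L. Saper: $\mathcal L$--modules and the conjecture of Rapoport
and Goresky--MacPherson, Ast\'erisque 298 (2005), 319--334.

\end{thebibliography}

\end{document}
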